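\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sect}[1]{\bigskip\bigskip\par{\bf #1}\par\nobreak\medskip}
\begin{document}
\title{Degenerations of sesquilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract } Real and complex square matrices were classified up to congruence long ago, but the inclusions between the closures of the classes are known only in special cases. We determine these inclusions in every dimension for complex bilinear forms, complex sesquilinear forms, real bilinear forms and pairs of complex quadratic forms. The answer is a finite list of conditions on the canonical forms.

\sect{Introduction}

A form degenerates to another one if the second is a limit of forms isometric to the first. Describing this order amounts to saying how the canonical form of a matrix can change under small perturbations. For matrix pencils up to equivalence the problem was solved by Pokrzywa [18] (see also [2]), and for pairs of complex alternating forms by Dmytryshyn and K{\aa}gstr\"om [10]. For forms whose pencil is regular it reduces to results on nilpotent orbits (cf.\ [8], [13], [17]). To our knowledge it is open for arbitrary bilinear or sesquilinear forms, and for pairs of quadratic forms. The closest results give the dimensions of the classes [7], the closure graphs of complex bilinear forms of dimension at most $3$ [9] and of sesquilinear forms of dimension $2$ [12], and the generic forms whose pencil has bounded rank [4], [5], [6].

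We recall the classical canonical forms using the idea of Bayer-Fluckiger and Moldovan [1] that a form without symmetry is a unimodular hermitian form on a double arrow. Passing to pencils turns forms into hermitian lattices over the projective line (cf.\ \S 1 -- \S 2), and we construct degenerations by arithmetic methods (cf.\ \S 4 -- \S 8). We borrow discriminant forms from [16], neighbouring lattices from [14] and a block linearization from [11]. Degeneration along an isotropic subobject, which underlies \S 7, is used for symmetric quivers in [3].

This gives a complete criterion (see theorem 3.1). It implies that a complex bilinear form degenerates to another exactly when its double arrow does (see theorem 9.1). For complex sesquilinear and real bilinear forms, degeneration is governed by indices of inertia (see theorem 9.2). For pairs of complex quadratic forms a parity condition appears (see theorem 9.3).

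\sect{\S 1. Sesquilinear forms and hermitian pencils}

Let $k$ be $\R$ or $\C$, and let $L=k(t)$. We consider four involutions $x\mapsto\bar x$ of $L$:
\begin{center}
\begin{tabular}{llll}
(B) & $k=\C$, & the identity on $k$, & $\bar t=-t$;\\
(H) & $k=\C$, & conjugation on $k$, & $\bar t=-t$;\\
(R) & $k=\R$, & the identity on $k$, & $\bar t=-t$;\\
(Q) & $k=\C$, & the identity on $k$, & $\bar t=t$.
\end{tabular}
\end{center}
For a matrix $X$ over $L$ set $X^\dagger=\bar X^T$. A {\it pencil} of size $n$ is a matrix $P=A+tB$ with $A,B\in M_n(k)$ and $P^\dagger=P$. The pencils $g^\dagger Pg$ with $g\in GL_n(k)$ are {\it congruent} to $P$. We say that $P$ {\it degenerates} to $P'$, and write $P\dg P'$, if $P'$ is a limit of pencils congruent to $P$ in the usual topology. This relation is transitive and compatible with orthogonal sums.

In case (Q) a pencil is a pair of quadratic forms. In the other cases the map
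$$M\mapsto \tfrac12(M+M^\dagger)+\tfrac t2(M-M^\dagger)$$
identifies $M_n(k)$ with the space of pencils and respects congruence. Hence (B), (H) and (R) are the cases of complex bilinear, complex sesquilinear and real bilinear forms. The pair $(M,M^\dagger)$ is the double arrow of [1], and by [1], theorem 4.1, the form $M$ amounts to a unimodular hermitian form on it. Pairs of forms are treated in the same way in [1], \S 12.

The hyperbolic forms of this theory are the pencils
$$\mathbb H(X)=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},$$
where $X$ is a rectangular matrix of degree at most $1$ in $t$. For $a\ge0$ let $X_a$ be the $a\times(a+1)$ matrix with $t$ in the positions $(i,i)$, with $-1$ in the positions $(i,i+1)$, and with zeros elsewhere. Its kernel is spanned by $(1,t,\dots,t^a)^T$. Set $S_a=\mathbb H(X_a)$. In particular $S_0$ is the zero pencil of size $1$. A pencil is {\it regular} if its determinant is non-zero in $L$.

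\sect{\S 2. Lattices and bundles}

This section recalls the invariants of a pencil in the language of lattices. Hermitian {\it spaces} are always non-degenerate. We refer to [20] for their basic properties.

A {\it place} is an orbit $v=\{p,\bar p\}$ of the involution on the closed points of $\mathbb P^1_k$. It is {\it split} if $p\ne\bar p$. In cases (H) and (R) the non-split places are called {\it real}. Let $\OO_v$ be the product of the completed local rings at the points of $v$, and let $L_v$ be its total ring of fractions. Set $I_v=\OO_v$ for $v\ne\infty$, and $I_\infty=t\OO_\infty$. For each $v$ we fix a point $\omega\in\mathbb P^1(\C)$ above it, with local parameter $\tau=-i(t-\omega)$, or $\tau=i/t$ if $\omega=\infty$.

Let $\Lambda$ be an $\OO_v$-lattice in a hermitian space of dimension $r$ over $L_v$, and set $\Lambda^\#=\{x\mid\langle\Lambda,x\rangle\subset I_v\}$. We call $\Lambda$ {\it integral} if $\Lambda\subset\Lambda^\#$, and {\it self-dual} if equality holds. The {\it discriminant form} of an integral lattice is $D(\Lambda)=\Lambda^\#/\Lambda$, with values in $L_v/I_v$. The integral lattices containing $\Lambda$ correspond to the totally isotropic submodules $C$ of $D(\Lambda)$, and have discriminant form $C^\perp/C$.

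The {\it exponents} $\lambda_1,\dots,\lambda_r\ge0$ of $\Lambda$ are the valuations at $p$ of the elementary divisors of $\Lambda\subset\Lambda^\#$. Zero exponents are included. Set $|\Lambda|=\sum\lambda_i$. At a split place $\Lambda$ has an orthogonal basis. At a non-split place it is an orthogonal sum of Jordan components, one for each value of the exponent. Each component has a non-degenerate residue form. If this form is isotropic, the component splits off a hyperbolic plane, by Hensel's lemma. Otherwise it has an orthogonal basis.

At a real place we have $\omega\in i\R\cup\{\infty\}$, and the map $\OO_v\to\C[[\tau]]$ carries the involution to conjugation of the coefficients. The Gram matrix of $\Lambda$, multiplied by $\tau$ if $v=\infty$, is congruent over $\C[[\tau]]$ to
$${\rm diag}(\varepsilon_1\tau^{\lambda_1},\dots,\varepsilon_r\tau^{\lambda_r}),\qquad \varepsilon_i=\pm1.$$
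The pairs $(\lambda_i,\varepsilon_i)$ are invariants of $\Lambda$. The residue form of a component is isotropic if and only if both signs occur in it. The two sums $\sum_{\lambda_i\ \rm even}\varepsilon_i$ and $\sum_{\lambda_i\ \rm odd}\varepsilon_i$ depend only on the ambient space, since they are determined by its signatures for $\tau>0$ and $\tau<0$.

A {\it bundle} $E$ in a hermitian space $W$ over $L$ is a family of lattices $E_v\subset W\otimes L_v$, almost all spanned by a fixed basis of $W$. It is a vector bundle on $\mathbb P^1_k$, hence a sum of line bundles $\OO(d)=\OO(d\infty)$. If all the $E_v$ are integral, we call $E$ integral and set $D(E)=\bigoplus_vD(E_v)$. As $\deg E^\#=\dim W-\deg E$, we have
$$\dim_kD(E)=\dim W-2\deg E.$$

Let $P$ be a pencil of size $n$ and of rank $r$ over $L$, and let $s=n-r$. Its kernel in $\OO^n$ is isomorphic to $\bigoplus_{i=1}^s\OO(-a_i)$. The integers $0\le a_1\le\dots\le a_s$ are the {\it minimal indices} of $P$. The quotient $E_P=\OO^n/\ker P$ is an integral bundle of degree $\sum a_i$ in a hermitian space $W_P$ of dimension $r$. Its non-zero exponents are the sizes of the Jordan blocks of $P$, and their signs are the sign characteristic. The classical canonical forms (cf.\ [15], [21]) can be stated as follows.

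{\bf 2.1. Theorem } {\it Let $D$ be a finite sum of discriminant forms of lattices. There is a regular pencil $T(D)$, unique up to congruence, such that $D(E_{T(D)})\simeq D$. A pencil $P$ with minimal indices $a=(a_1,\dots,a_s)$ and with $D(E_P)\simeq D$ is congruent to}
$$[a;D]=S_{a_1}\perp\dots\perp S_{a_s}\perp T(D).$$

We recall the reason. A unimodular form on a double arrow is an orthogonal sum of isotypic forms, and those whose type is not self-dual are hyperbolic (cf.\ [19]). By Kronecker's classification, this gives the blocks $S_{a_i}$ and regular pencils each supported at one place $v$. For $v\ne\infty$ such a pencil is $B(t-X)$ with $B$ invertible. The map $x\mapsto(t-X)^{-1}x$ identifies its underlying vector space with $D$, and $X$ with multiplication by $t$. Up to a fixed sign, $x^\dagger By$ is the coefficient of $t^{-1}$ in the expansion at infinity of $\langle x,y\rangle\in L/k[t]$. These formulas recover the pencil from $D$, and construct it when $D$ is given. For $v=\infty$ one uses $t^{-1}P$ and the variable $t^{-1}$.

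\sect{\S 3. The degeneration criterion}

We now state the main result and prove its easy half. Write $m_+=\max(m,0)$. For an integer $m$ and signs $\eta,\varepsilon$ set
$$f_\eta(m,\varepsilon)=\begin{cases}0&\text{if }m\le0,\\ m/2&\text{if $m>0$ is even},\\ (m+\eta\varepsilon)/2&\text{if $m>0$ is odd}.\end{cases}$$
For an integral lattice $\Lambda$ and an integer $j$ define
$$\rho(\Lambda,j)=\sum_i(j-\lambda_i)_+,\qquad \nu_\eta(\Lambda,j)=\sum_if_\eta(j-\lambda_i,\varepsilon_i),$$
the second number being defined at real places only. There we have $\rho=\nu_++\nu_-$.

Let $\Lambda$ and $\Lambda'$ be integral lattices at the same place, possibly of different ranks. We write $\Lambda'\preceq\Lambda$ if $\rho(\Lambda',j)\le\rho(\Lambda,j)$ for all $j$ and, when the place is real, $\nu_\eta(\Lambda',j)\le\nu_\eta(\Lambda,j)$ for all $j$ and $\eta$.

{\bf 3.1. Theorem } {\it Let $P$ and $P'$ be pencils of size $n$, with minimal indices $a_1\le\dots\le a_s$ and $b_1\le\dots\le b_{s'}$. Then $P\dg P'$ if and only if the following conditions hold:

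{\rm (i)} $s\le s'$, and $b_1+\dots+b_l\le a_1+\dots+a_l$ for all $l\le s$;

{\rm (ii)} $E_{P',v}\preceq E_{P,v}$ for every place $v$;

{\rm (iii)} in case {\rm (Q)}, if $s=s'$ then $|E_{P',v}|\equiv|E_{P,v}|\pmod 2$ for every $v$.}

Only finitely many checks are needed. Given (i), it is enough to test (ii) for $j\le n+1$, at the eigenvalues of $P$ and $P'$ and, in cases (H) and (R), at one point of each arc into which they cut $i\R\cup\{\infty\}$.

{\bf Proof of the necessity. } The vectors of polynomials of degree $<j$ killed by $P$ form a space of dimension $\sum(j-a_i)_+$. By semicontinuity of the rank, $\sum(j-a_i)_+\le\sum(j-b_i)_+$ for all $j$. Taking $j$ large gives $s\le s'$. Taking $j=b_l$ with $l\le s$ gives
$$b_1+\dots+b_l=lj-\sum_i(j-b_i)_+\le lj-\sum_i(j-a_i)_+\le a_1+\dots+a_l.$$

Fix a place $v$. Write $P$, or $\tau P$ if $v=\infty$, as $H_0+\tau H_1$. This matrix acts on $(\C[\tau]/\tau^j)^n$ with rank $\rho(E_{P,v},j)$. If $v$ is real, the coefficient of $\tau^{j-1}$ in
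\begin{equation}
x^\dagger(H_0+\tau H_1)y \tag{1}
\end{equation}
is a complex hermitian form on the same space. Diagonalizing over $\C[[\tau]]$ shows that its positive and negative indices of inertia are $\nu_\pm(E_{P,v},j)$. Ranks and indices of inertia cannot increase in a limit, so (ii) holds.

In the situation of (iii), both pencils are symmetric of the same rank $r$. Choose non-zero principal minors $f$ of $P$ and $f'$ of $P'$ of order $r$. They represent $\det W_P$ and $\det W_{P'}$. For a pencil congruent to $P$, the product of $f$ with any principal minor of order $r$ is the square of a polynomial of degree at most $r$. Such squares form a closed set. Hence $ff'$ is a square, which gives (iii). \hfill$\square$

The sufficiency is proved in \S 8.

\sect{\S 4. Degenerations of regular pencils}

Here we translate the known description of the closures of nilpotent orbits. It is due to Gerstenhaber and Hesselink for the complex groups (see [13]), to Djokovi\'c [8] for the real groups, and to Ohta [17] for symmetric matrices.

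{\bf 4.1. Theorem } {\it Let $G$ be one of the groups $GL_n(\R)$, $GL_n(\C)$, $O_n(\C)$, $Sp_n(\C)$ acting on its Lie algebra, or $O_n(\C)$ acting on the symmetric matrices. A nilpotent element $Y$ lies in the closure of the orbit of a nilpotent element $X$ if and only if $\rk Y^j\le\rk X^j$ for all $j$.

Let $G$ be one of $U(p,q)$, $O(p,q)$, $Sp_n(\R)$ acting on its Lie algebra, and let $\beta$ be the complex hermitian form obtained from the form defining $G$. Then the condition is that, for all $j$, both indices of inertia of $\beta(x,(iY)^jy)$ are at most the corresponding indices of $\beta(x,(iX)^jy)$.}

For an integral lattice of rank $r$, the definitions give
\begin{equation}
\begin{aligned}
\rho(\Lambda,j)-\sum_i(\lambda_i-j)_+&=rj-|\Lambda|,\\
\nu_\eta(\Lambda,j)-\sum_if_{-\eta}(\lambda_i-j,\varepsilon_i)&=\frac{rj-|\Lambda|}2+\frac\eta2\sum_{\lambda_i-j\ \rm odd}\varepsilon_i.
\end{aligned}\tag{2}
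\end{equation}

{\bf 4.2. Corollary } {\it Let $\Lambda'\preceq\Lambda$ be integral lattices in the same space over $L_v$, with $|\Lambda'|=|\Lambda|$. Then $T(D(\Lambda))\dg T(D(\Lambda'))$.}

{\bf Proof. } As in \S 2, the pencil $T(D(\Lambda))$ is given by a non-degenerate form and an operator. The centralizer of the semisimple part of the operator in the isometry group is one of the groups of theorem 4.1. It belongs to the second list exactly when $v$ is real. The nilpotent part has Jordan blocks of sizes $\lambda_i$. Thus the ranks in theorem 4.1 are $\sum(\lambda_i-j)_+$. The indices of inertia are $\sum f_\pm(\lambda_i-j,\varepsilon_i)$, in an order depending only on $v$ and $j$.

The right hand sides of (2) are the same for $\Lambda$ and $\Lambda'$. For $j=0$ it follows that the dimensions and signatures agree, so we may identify the two forms together with the semisimple parts. For $j>0$ we obtain the inequalities of theorem 4.1. \hfill$\square$

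\sect{\S 5. Embeddings of spaces and lattices}

In this section the numerical conditions of theorem 3.1 are converted into inclusions.

{\bf 5.1. Proposition } {\it If {\rm (i)}, {\rm (ii)} and {\rm (iii)} hold, then $W_{P'}$ is isometric to a subspace of $W_P$.}

{\bf Proof. } Let $h=s'-s=\dim W_P-\dim W_{P'}$, and let $Z$ be the anisotropic part of $W_P\perp-W_{P'}$. By Witt cancellation it suffices to prove $\dim Z\le h$. Otherwise $\dim Z\ge h+2$, by parity.

In case (Q), Tsen's theorem gives $\dim Z=2$ and $h=0$. By (iii) the determinant of $Z$ is a square, so $Z$ is isotropic, a contradiction.

In the other cases $x\mapsto\langle x,x\rangle$ is an anisotropic quadratic form of dimension at least $4$ over the fixed field of the involution. In case (B) this field is $\C(t^2)$, and Tsen's theorem again gives a contradiction.

In cases (H) and (R) the fixed field is $\R(it)$, respectively $\R(t^2)$. By (ii) with $j=1$, the signature of $Z$ at almost every point of $i\R$ is the difference of two non-negative integers with sum $h$. So $Z$ is indefinite at these points. In case (R) the quadratic form is a multiple of $\langle1,-t^2\rangle$, so it is also indefinite where $t^2>0$. It is therefore indefinite at every ordering. By a theorem of Witt [22], such a form of dimension at least $3$ over a real rational function field in one variable is isotropic. This is a contradiction. \hfill$\square$

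{\bf 5.2. Proposition } {\it Let $W'\subset W$ be hermitian spaces over $L_v$. Let $\Lambda'$ and $\Lambda$ be integral lattices in $W'$ and $W$, with $\Lambda'\preceq\Lambda$. Then there is an integral lattice $\Gamma$ in $W$ such that}
$$\Lambda'\subset\Gamma,\qquad \Gamma\preceq\Lambda,\qquad |\Gamma|=|\Lambda|.$$

{\bf Proof. } Set $r=\dim W$ and $h=r-\dim W'$. Let $\pi$ generate the radical of $\OO_v$, and let $\Delta$ be an integral lattice in $W'^\perp$. There is a constant $C$ such that
$$\rho(\Lambda,j)-\rho(\Lambda',j)\ge(hj-C)_+,\qquad \nu_\eta(\Lambda,j)-\nu_\eta(\Lambda',j)\ge(hj/2-C)_+$$
for all $j$. All the exponents of $\pi^N\Delta$ are at least $2N$. Hence $\Lambda'\perp\pi^N\Delta\preceq\Lambda$ for $N$ large. Choose $\Gamma$ maximal among the integral lattices that contain $\Lambda'\perp\pi^N\Delta$ and satisfy $\Gamma\preceq\Lambda$. Set
$$e=|\Gamma|-|\Lambda|,\quad \delta(j)=\rho(\Lambda,j)-\rho(\Gamma,j),\quad \delta_\eta(j)=\nu_\eta(\Lambda,j)-\nu_\eta(\Gamma,j).$$
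By (2), we have $\delta(j)=e$ and $\delta_\eta(j)=e/2$ for $j$ large. So $e\ge0$. Suppose that $e>0$, and let $m\ge1$ be the largest exponent of $\Gamma$. We will enlarge $\Gamma$, contradicting its maximality.

{\it Suppose that $v$ is not real.} For any lattice, $\rho(j+1)-\rho(j)$ is the number of exponents that are at most $j$. For $\Gamma$ this number is $r$ when $j\ge m$. Hence $\delta$ is non-increasing for $j\ge m$, and $\delta(j)\ge e$ in this range.

If $v$ is split, we can enlarge $\Gamma$ so that one exponent $m$ becomes $m-1$. This adds $1$ to $\rho(\Gamma,j)$ for $j\ge m$ and changes nothing else, so the relation $\preceq\Lambda$ is preserved.

If $v$ is not split, then $e$ is even, because the determinants of $\Gamma$ and $\Lambda$ differ by a factor $x\bar x$. So $e\ge2$, and the residue field is $\C$. If $m$ occurs at least twice, $\Gamma$ splits off a hyperbolic plane with exponents $m,m$. Dividing one of its isotropic basis vectors by $\pi$ replaces them by $m-1,m-1$. This adds $2$ to $\rho(\Gamma,j)$ for $j\ge m$, which is allowed. If $m$ occurs once, then $\rho(\Gamma,m)-\rho(\Gamma,m-1)=r-1$. Hence $\delta(m-1)\ge\delta(m)-1\ge1$, and in particular $m\ge2$. Dividing the corresponding basis vector by $\pi$ replaces $m$ by $m-2$. This adds $1$ to $\rho(\Gamma,m-1)$ and $2$ to $\rho(\Gamma,j)$ for $j\ge m$, which is again allowed.

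{\it Suppose that $v$ is real.} For any lattice of rank $r$ we have
$$\nu_\eta(j+2)-\nu_\eta(j)=\#\{i\mid\lambda_i\le j\}+\#\{i\mid\lambda_i=j+1,\ \varepsilon_i=\eta\}\le r.$$
For $\Gamma$ equality holds when $j\ge m$. Hence $\delta_\eta(j)\ge\delta_\eta(j+2)\ge\dots\ge e/2$, so that $\delta_\eta(j)\ge1$ for $j\ge m$ and both signs $\eta$.

If the exponent $m$ occurs with both signs, we enlarge a hyperbolic plane as above. Its contribution to $\nu_\eta(\Gamma,j)$ changes from $(j-m)_+$ to $(j-m+1)_+$, which is allowed. If $m$ occurs with only one sign $\varepsilon$, equality also holds for $j=m-1$ and $\eta=\varepsilon$. So $\delta_\varepsilon(m-1)\ge1$, and in particular $m\ge2$. Dividing a vector of an orthogonal basis of this component by $\pi$ replaces $(m,\varepsilon)$ by $(m-2,\varepsilon)$. This adds $1$ to $\nu_\varepsilon(\Gamma,m-1)$ and to $\nu_\pm(\Gamma,j)$ for $j\ge m$, which is allowed. \hfill$\square$

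\sect{\S 6. Balanced bundles}

A vector bundle on $\mathbb P^1_k$ is {\it balanced} if the degrees of its line summands differ by at most $1$. We show by Kneser's method that every genus contains such a bundle.

{\bf 6.1. Proposition } {\it Let $Q$ be a bundle, not necessarily integral, in a hermitian space $G$ over $L$. There are isometries $g_v$ of $G\otimes L_v$, almost all trivial, such that the bundle $(g_vQ_v)_v$ is balanced.}

{\bf Proof. } Suppose that $Q$ is not balanced. Let $d$ be the largest degree of a summand, and let $Q_+\ne Q$ be the sum of the summands of degree at least $d-1$. Choose a non-zero section $z$ of $Q(-d)$. It vanishes nowhere.

Choose a rational point $p\ne\infty$ such that $Q$ is self-dual at $v=\{p,\bar p\}$, with $v$ split except in case (Q). The form pairs the fibres $Q|_{\bar p}$ and $Q|_p$ perfectly. There is a vector $\xi\in Q|_p$, isotropic in case (Q), such that
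$$\xi\notin Q_+|_p,\qquad\langle z(\bar p),\xi\rangle\ne0.$$
Indeed, we have to avoid two proper subspaces. This is clear if $v$ is split. In case (Q), if the rank is at least $3$, the isotropic cone is irreducible and spans the fibre. If the rank is $2$, then $Q_+|_p$ is spanned by $z(p)$, and any isotropic line different from it will do.

If $v$ is split, lift $\xi$ to the first vector of a basis of the lattice at $p$, and let $\xi'$ be the first vector of the dual basis at $\bar p$. In case (Q), lift $\xi$ to the first vector of a hyperbolic pair $\xi,\xi'$ of $Q_v$, and complete it by a basis of the orthogonal complement. Set $\pi=t-p$. Let $g_v$ be the isometry that multiplies $\xi$ by $\pi^{-1}$ and $\xi'$ by $\bar\pi$, and fixes the other basis vectors. Let $Q'$ be the bundle obtained by replacing $Q_v$ by $g_vQ_v$. It has the same degree as $Q$.

A section $y$ of $Q'(-d)$ is a rational section of $Q(-d)$ with at most a simple pole at $p$, in the direction $\xi$. The summands of $(Q/Q_+)(-d)$ have degree at most $-2$, so the image of $y$ in this quotient is zero. As $\xi\notin Q_+|_p$, it follows that $y$ has no pole. Thus
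$$H^0(Q'(-d))\subset H^0(Q(-d)),$$
and the inclusion is strict since $z$ is not a section of $Q'(-d)$. As $Q'$ and $Q$ agree at $\infty$, we also get $H^0(Q'(-d-1))=0$. Hence $Q'$ has no summand of degree greater than $d$, and fewer summands of degree $d$ than $Q$. The rank and the degree being fixed, repeating this step leads to a balanced bundle. \hfill$\square$

\sect{\S 7. Degenerations to singular pencils}

We now show that inclusions of bundles give degenerations.

{\bf 7.1. Proposition } {\it Let $W'\subset W$ be hermitian spaces over $L$, and let $E$ be an integral bundle in $W$.

{\rm (a)} Let $E'=E\cap W'$. If $E/E'\simeq\bigoplus_{i=1}^h\OO(-c_i)$ with all $c_i\ge0$, then
$$T(D(E))\dg[c_1,\dots,c_h;D(E')].$$

{\rm (b)} Let $E'\subset E$ be a bundle in $W$, and let $e=\dim_kE/E'$. Then for every integer $c\ge0$}
$$[c+e;D(E)]\dg[c;D(E')].$$

{\bf Proof. } We first give a construction common to both statements. Set $D=D(E')$ and $T=T(D)$. Let $E_0=E_T=\OO^\ell$, and identify $E_0^\#/E_0$ with $D$. Let $Q=\bigoplus_{i=1}^h\OO(-c_i)$ with $c_i\ge0$. Suppose given a morphism of sheaves $\gamma:Q\to D$ and a hermitian form $q$, possibly zero, on the generic fibre of $Q$, such that
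\begin{equation}
q(x,y)+\langle\gamma x,\gamma y\rangle=0\ \text{ in }L_v/I_v\quad\text{for all $v$ and all }x,y\in Q_v.\tag{3}
\end{equation}
Since ${\rm Ext}^1(Q,E_0)=0$, we can lift $\gamma$ to $\tilde\gamma:Q\to E_0^\#$. On $V=E_0\oplus Q$ define
$$\varphi((w,x),(w',x'))=\langle w+\tilde\gamma x,w'+\tilde\gamma x'\rangle+q(x,x').$$
By (3), this form takes $V_v\times V_v$ to $I_v$ for every $v$. So its entry corresponding to two summands $\OO(-c)$ and $\OO(-c')$ of $V$ is a polynomial of degree at most $c+c'+1$.

Let $d=\sum c_i$ and $X=\bigoplus X_{c_i}$. The map $X:\OO^{d+h}\to\OO(1)^d$ is surjective, and the vectors $(1,t,\dots,t^{c_i})^T$ identify $Q$ with its kernel. Every polynomial of degree at most $c+c'+1$ can be written $(1,\bar t,\dots,\bar t^{\,c})\,Z\,(1,t,\dots,t^{c'})^T$ with $Z$ of degree at most $1$. Hence $\varphi$ is the restriction to $V\subset\OO^{\ell+d+h}$ of a form with entries of degree at most $1$. Averaging this form with its image under $\dagger$, we may take it to be a pencil $\left(\begin{smallmatrix}T&Y\\Y^\dagger&Z\end{smallmatrix}\right)$. For $u\in\R$ set
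$$P_u=\begin{pmatrix}T&uY&0\\uY^\dagger&u^2Z&X^\dagger\\0&X&0\end{pmatrix}.$$
If $u\ne0$, the matrix ${\rm diag}(1,u,u^{-1})$ gives a congruence between $P_1$ and $P_u$. Therefore
$$P_1\dg P_0=[c_1,\dots,c_h;D].$$

To find the invariants of $P_1$, write $\OO_v^{\ell+d+h}=V_v\oplus U_v$. Then $X$ maps $U_v$ isomorphically onto $I_v^d$, so $U_v\oplus\OO_v^d$ is self-dual for $P_1$. The last summand $\OO_v^d$ is orthogonal to itself and to $V_v$. Hence the orthogonal complement of $U_v\oplus\OO_v^d$ projects isometrically onto $(V_v,\varphi)$. It follows that
\begin{equation}
\ker P_1\simeq{\rm rad}\,\varphi,\qquad D(E_{P_1})\simeq D(V/{\rm rad}\,\varphi).\tag{4}
\end{equation}

(a) Identify $Q=E/E'$ with the orthogonal projection of $E$ to $W'^\perp$, and let $q$ be the form of $W'^\perp$. For a local section $x$ of $Q$, let $\gamma x\in E'^\#/E'$ be the class of the $W'$-component of a lift of $x$ to $E$. Then (3) holds because $E$ is integral, and $\varphi$ is non-degenerate. Let $J=\ker\gamma=E\cap W'^\perp$. The bundle $E$ contains $E'\perp J$, and $V$ contains $E_0\perp J$. Both correspond to the same totally isotropic submodule of $D\perp D(J)$, namely the graph of $\gamma$ on $Q/J$. Hence $D(V)\simeq D(E)$. By (4) and theorem 2.1, $P_1$ is congruent to $T(D(E))$.

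(b) By induction we may suppose that the sheaf $E/E'$ is simple. Take $Q=\OO(-c)$ and $q=0$, and let $\gamma$ be a surjection onto the totally isotropic submodule $E/E'$ of $D$. Then ${\rm rad}\,\varphi\simeq\ker\gamma\simeq\OO(-c-e)$. The quotient $V/{\rm rad}\,\varphi$ is $E_0+\tilde\gamma Q$, whose discriminant form is $(E/E')^\perp/(E/E')\simeq D(E)$. So $P_1$ is congruent to $[c+e;D(E)]$. \hfill$\square$

{\bf 7.2. Corollary } {\it Let $a$ and $b$ be non-decreasing sequences of $s$ non-negative integers with $b_1+\dots+b_l\le a_1+\dots+a_l$ for all $l$. Let $E'\subset E$ be integral bundles in the same space, with $\dim_kE/E'=\sum a_i-\sum b_i$. Then $[a;D(E)]\dg[b;D(E')]$.}

{\bf Proof. } We may suppose $s>0$. Let $e=\dim_kE/E'$. The sequence $(b_1,\dots,b_{s-1},b_s+e)$ dominates $a$, so it is obtained from $a$ by steps $(x,y)\mapsto(x-1,y+1)$ with $1\le x\le y$. For such $x,y$, the matrix $X_{x-1}\oplus X_{y+1}$ is a limit of matrices $g(X_x\oplus X_y)g'$ with $g,g'$ real and invertible (cf.\ [18]). Applying $\mathbb H$ gives $S_x\perp S_y\dg S_{x-1}\perp S_{y+1}$. We conclude by proposition 7.1 (b) with $c=b_s$. \hfill$\square$

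\sect{\S 8. Proof of the criterion}

{\bf Proof of the sufficiency in theorem 3.1. } By proposition 5.1 we may write $W_P=W_{P'}\perp G$, where $\dim G=h=s'-s$. Fix a bundle $F$ in $G$. At almost every place, $E_P$, $E_{P'}$ and $F$ are self-dual, and there we set $E_{1,v}=E_{P',v}\perp F_v$. At the remaining places let $E_{1,v}$ be the lattice given by proposition 5.2 for $E_{P',v}\preceq E_{P,v}$. We obtain an integral bundle $E_1\supset E_{P'}$ in $W_P$ with $\deg E_1=\deg E_P=\sum a_i$. By corollary 4.2,
$$P\dg[a;D(E_1)].$$
If $h=0$, corollary 7.2 applied to $E_{P'}\subset E_1$ finishes the proof.

Suppose that $h>0$, and let $e=\sum_{i\le s}(a_i-b_i)\ge0$. The projection of $E_1$ to $G$ is a non-zero bundle, so it has a subsheaf of codimension $e$ over $k$. Let $E_2$ be its inverse image in $E_1$. Then $E_{P'}\subset E_2$ and $\deg E_2=b_1+\dots+b_s$. By corollary 7.2,
$$[a;D(E_1)]\dg[b_1,\dots,b_s;D(E_2)].$$

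Let $Q$ be the projection of $E_2$ to $G$, and let $E_3=E_2\cap W_{P'}\supset E_{P'}$. Take the isometries $g_v$ of proposition 6.1, extend them by the identity on $W_{P'}$, and apply them to $E_2$. This changes neither $E_3$ nor $D(E_2)$ nor $\deg E_2$. So we may suppose that $Q\simeq\bigoplus_{i=1}^h\OO(-c_i)$ with $c_1\le\dots\le c_h\le c_1+1$. We have
\begin{equation}
\sum c_i=\deg E_3-\deg E_2=\dim_kE_3/E_{P'}+b_{s+1}+\dots+b_{s+h}.\tag{5}
\end{equation}
This sum is non-negative and $Q$ is balanced, so every $c_i$ is non-negative. Proposition 7.1 (a) gives
$$[b_1,\dots,b_s;D(E_2)]\dg[b_1,\dots,b_s,c_1,\dots,c_h;D(E_3)].$$

Finally, $c_1+\dots+c_l\ge b_{s+1}+\dots+b_{s+l}$ for all $l\le h$. Indeed, otherwise $b_{s+l}>c_1$, so $b_{s+i}\ge c_i$ for all $i>l$, and this contradicts (5). Hence any $l$ of the numbers $b_1,\dots,b_s,c_1,\dots,c_h$ have sum at least $b_1+\dots+b_l$. By (5), corollary 7.2 applies to $E_{P'}\subset E_3$ and gives
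$$[b_1,\dots,b_s,c_1,\dots,c_h;D(E_3)]\dg[b;D(E_{P'})].$$
The last pencil is congruent to $P'$. \hfill$\square$

\sect{\S 9. Rank and inertia criteria}

The criterion can also be stated without canonical forms.

{\bf 9.1. Theorem } {\it For $M,N\in M_n(\C)$ the following are equivalent:

{\rm (a)} $N$ is a limit of matrices $g^TMg$ with $g\in GL_n(\C)$;

{\rm (b)} $(N,N^T)$ is a limit of pairs $(gMg',gM^Tg')$ with $g,g'\in GL_n(\C)$;

{\rm (c)} $\rk(N\otimes X+N^T\otimes Y)\le\rk(M\otimes X+M^T\otimes Y)$ for all complex matrices $X,Y$ of the same format.}

{\bf Proof. } Clearly (a) implies (b), and (b) implies (c). Every linear map whose rank was used in \S 3 has the form $M\otimes X+M^T\otimes Y$, with $X$ and $Y$ independent of $M$. So (c) implies (i) and (ii), and theorem 3.1 gives (a). \hfill$\square$

Write $M^*$ for the conjugate transpose, and $i_+$ for the number of positive eigenvalues of a hermitian matrix.

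{\bf 9.2. Theorem } {\it Let $M,N\in M_n(\C)$. Then $N$ is a limit of matrices $g^*Mg$ with $g\in GL_n(\C)$ if and only if
$$i_+(N\otimes X+N^*\otimes X^*)\le i_+(M\otimes X+M^*\otimes X^*)$$
for every complex square matrix $X$. If $M$ and $N$ are real, this holds if and only if $N$ is a limit of matrices $g^TMg$ with $g\in GL_n(\R)$.}

{\bf Proof. } The inequalities are necessary by semicontinuity. Suppose that they hold. Replacing $X$ by $-X$ gives the inequalities for the negative index. For $X=\left(\begin{smallmatrix}0&Y\\Z^*&0\end{smallmatrix}\right)$ the right hand side is $\rk(M\otimes Y+M^*\otimes Z)$, so we obtain all the rank inequalities of \S 3.

At a real place we have $H_l=\alpha_lM+\bar\alpha_lM^*$ for $l=0,1$, with $\alpha_l\in\C$ depending only on $\omega$. The form defined by (1) has matrix $H_0\otimes\Delta_0+H_1\otimes\Delta_1$, with $\Delta_0,\Delta_1$ real, symmetric and independent of $M$. This is $M\otimes X+M^*\otimes X^*$ for $X=\alpha_0\Delta_0+\alpha_1\Delta_1$. Hence (i) and (ii) hold in case (H), and also in case (R) if $M$ and $N$ are real. Theorem 3.1 gives both assertions. \hfill$\square$

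{\bf 9.3. Theorem } {\it Let $P$ and $P'$ be complex symmetric pencils of size $n$. Then $P\dg P'$ if and only if $P'$ is a limit of matrices $gPg'$ with $g,g'\in GL_n(\C)$, and either $\rk P'<\rk P$, or the algebraic multiplicities of each point of $\mathbb P^1(\C)$ as an eigenvalue of $P$ and of $P'$ have the same parity.}

{\bf Proof. } The first condition is clearly necessary. It implies (i) and (ii) as in theorem 9.1, and the second condition is then (iii). \hfill$\square$

The parity condition cannot be omitted: $P=S_1$ and $P'={\rm diag}(1,t,0)$ satisfy (i) and (ii) but not (iii). This agrees with the description in [5] of the generic symmetric pencils of size $3$ and rank $2$.

\sect{Bibliography}

[1] E. Bayer-Fluckiger, D.A. Moldovan, Sesquilinear forms over rings with involution, {\it J. Pure Appl. Algebra} {\bf 218} (2014), 417--423.

[2] K. Bongartz, On degenerations and extensions of finite dimensional modules, {\it Adv. Math.} {\bf 121} (1996), 245--287.

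[3] M. Boos, G. Cerulli Irelli, On degenerations and extensions of symplectic and orthogonal quiver representations, arXiv preprint (2021).

[4] F. De Ter\'an, A geometric description of the sets of palindromic and alternating matrix pencils with bounded rank, {\it SIAM J. Matrix Anal. Appl.} {\bf 39} (2018), 1116--1134.

[5] F. De Ter\'an, A. Dmytryshyn, F.M. Dopico, Generic symmetric matrix pencils with bounded rank, {\it J. Spectr. Theory} {\bf 10} (2020), 905--926.

[6] F. De Ter\'an, A. Dmytryshyn, F.M. Dopico, Generic eigenstructures of Hermitian pencils, {\it SIAM J. Matrix Anal. Appl.} {\bf 45} (2024), 260--283.

[7] F. De Ter\'an, F.M. Dopico, The solution of the equation $XA+AX^T=0$ and its application to the theory of orbits, {\it Linear Algebra Appl.} {\bf 434} (2011), 44--67.

[8] D.\v Z. Djokovi\'c, Closures of conjugacy classes in classical real linear Lie groups, in {\it Algebra, Carbondale 1980}, Lecture Notes in Math. {\bf 848}, Springer (1981), 63--83.

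[9] A. Dmytryshyn, V. Futorny, B. K{\aa}gstr\"om, L. Klimenko, V.V. Sergeichuk, Change of the congruence canonical form of 2-by-2 and 3-by-3 matrices under perturbations and bundles of matrices under congruence, {\it Linear Algebra Appl.} {\bf 469} (2015), 305--334.

[10] A. Dmytryshyn, B. K{\aa}gstr\"om, Orbit closure hierarchies of skew-symmetric matrix pencils, {\it SIAM J. Matrix Anal. Appl.} {\bf 35} (2014), 1429--1443.

[11] F.M. Dopico, J. P\'erez, P. Van Dooren, Structured backward error analysis of linearized structured polynomial eigenvalue problems, {\it Math. Comp.} {\bf 88} (2019), 1189--1228.

[12] V. Futorny, L. Klimenko, V.V. Sergeichuk, Change of the *congruence canonical form of 2-by-2 matrices under perturbations, {\it Electron. J. Linear Algebra} {\bf 27} (2014), 146--154.

[13] W. Hesselink, Singularities in the nilpotent scheme of a classical group, {\it Trans. Amer. Math. Soc.} {\bf 222} (1976), 1--32.

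[14] M. Kneser, Klassenzahlen definiter quadratischer Formen, {\it Arch. Math.} {\bf 8} (1957), 241--250.

[15] P. Lancaster, L. Rodman, Canonical forms for Hermitian matrix pairs under strict equivalence and congruence, {\it SIAM Rev.} {\bf 47} (2005), 407--443.

[16] V.V. Nikulin, Integral symmetric bilinear forms and some of their applications, {\it Math. USSR Izv.} {\bf 14} (1980), 103--167.

[17] T. Ohta, The singularities of the closures of nilpotent orbits in certain symmetric pairs, {\it T\^ohoku Math. J.} {\bf 38} (1986), 441--468.

[18] A. Pokrzywa, On perturbations and the equivalence orbit of a matrix pencil, {\it Linear Algebra Appl.} {\bf 82} (1986), 99--121.

[19] H.-G. Quebbemann, W. Scharlau, M. Schulte, Quadratic and hermitian forms in additive and abelian categories, {\it J. Algebra} {\bf 59} (1979), 264--289.

[20] W. Scharlau, {\it Quadratic and Hermitian Forms}, Grundlehren der math. Wiss. {\bf 270}, Springer (1985).

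[21] R.C. Thompson, Pencils of complex and real symmetric and skew matrices, {\it Linear Algebra Appl.} {\bf 147} (1991), 323--371.

[22] E. Witt, Theorie der quadratischen Formen in beliebigen K\"orpern, {\it J. reine angew. Math.} {\bf 176} (1937), 31--44.

\end{document}
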